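\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\Sw}{\mathop{\mathrm{Sw}}\nolimits}
\newcommand{\rk}{\mathop{\mathrm{rk}}\nolimits}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\title{Wild Ramification and Invariant Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of H.~Kato's theorem that conductors along curves
determine the wild ramification of a constructible sheaf on a surface
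over an excellent base.
On a regular model of a Galois covering,
three blow-ups and one invariant local parameter produce the required curve.
This replaces purity of the branch locus, the Key Lemma of Kerz-Schmidt,
and the flattening theorem.
\end{abstract}

H.~Kato proved that two constructible complexes on a surface
have the same virtual wild ramification
exactly when their restrictions to every curve have the same Artin conductors
\cite[Theorem 3.2]{K}.
He later treated varieties of any dimension over a field
by means of Temkin's inseparable local uniformization \cite[Section 6]{K2}.
For the related problem of testing tameness on curves,
the basic reference is Kerz-Schmidt \cite{KS}.
H\"ubner-Temkin \cite{HT} recently removed resolution of singularities from that problem,
for bases of finite type over a Dedekind scheme,
by developing the structure theory of adic curves.

The geometric task in Kato's theorem is to realize a wild inertia element $\sigma$
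of a Galois covering $W\to X$ on a curve.
The proof in \cite{K} has four ingredients.
Lipman's theorem gives a regular compactification of each of several quotients $W/H$.
Zariski-Nagata purity gives a ramified divisor on it.
The Key Lemma \cite[Lemma 2.4]{KS},
proved by a case analysis with repeated embedded resolution, gives a ramified curve.
Finally, Raynaud-Gruson flattening assembles the compactifications of the quotients
into one of $X$.

We reprove the theorem (Theorem \ref{main}) keeping only the first ingredient,
which we apply once, to $W$ itself.
The quotient of the resulting surface is the compactification of $X$.
At a fixed point, $\sigma$ acts unipotently on the tangent plane,
so after three blow-ups it fixes a projective line pointwise (Lemma \ref{line}).
We are then free to work at a \emph{general} point of this line,
and there an invariant regular curve is found in a few lines (Lemma \ref{parameter}).

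The induction on the order of $\sigma$,
and the passage from a cyclic $p$-group to its quotient of order $p$, are taken from \cite{K}.
Following a fixed point through a blow-up by means of an eigenvector
is a familiar device; see Koll\'ar-Szab\'o \cite{KSz}.
Lemma \ref{parameter} is a generic form of the Key Lemma of \cite{KS},
which goes back to work of Wiesend,
and it starts from the same dichotomy for extensions of prime degree.

Our statement displays a condition $(*)$ on codimensions of closed points
that \cite{K} uses tacitly.
It is automatic over a field, a trait, any local base, or a base of finite type over $\mathbb{Z}$.
Section \ref{closed} shows that the literal statement is false without it,
and that our proof covers every base once the definition of a test curve is adjusted.

\paragraph{Notations and terminologies}
The base $S$ is an excellent noetherian scheme with perfect residue fields at its closed points.
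The letters $\Lambda$, $\Lambda'$ denote finite fields whose characteristics are invertible on $S$.
The letters $\F$, $\F'$ denote constructible complexes with these respective coefficients
on a separated $S$-scheme $X$ of finite type.
Such a complex is {\it smooth} if its cohomology sheaves are locally constant,
and a covering {\it trivializes} it if they become constant there.
As in \cite{K}, {\it $S$-curves} and {\it $S$-surfaces} are the open subschemes
of proper $S$-schemes of dimension one and two.

An automorphism {\it fixes} a point $y$ if it maps $y$ to itself
and acts trivially on $k(y)$.
For an $S$-automorphism of a separated $S$-scheme, the fixed points form a closed set.
An action of a finite group $G$ is {\it admissible} if each orbit lies in an affine open subset.
This property survives equivariant blow-ups.
If $G$ acts admissibly on a normal proper $S$-scheme $Y$,
then $Y/G$ is a normal proper $S$-scheme and $Y\to Y/G$ is finite \cite[V.1]{SGA1}.

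\section{Preliminaries on conductors}
Let $G$ be a finite group, and let $M$, $M'$ be virtual representations of $G$
over $\Lambda$, $\Lambda'$.
For a subgroup $H$ whose order is invertible in both fields, put
$$
\delta(H)=\dim M^H-\dim M'^H .
$$
In particular $\delta(1)$ is the difference of the ranks.

Let $K$ be a henselian discrete valuation field with algebraically closed residue field.
Let a subgroup $I\subset G$ be the Galois group of an extension of $K$,
with lower ramification groups $I_i$.
The usual formula for the Swan conductor \cite[19.3]{Se} gives
\begin{equation}\label{swan}
\Sw(M|_I)-\Sw(M'|_I)=\sum_{i\geq1}\frac{\delta(1)-\delta(I_i)}{[I:I_i]}.
\end{equation}

\begin{Lem}\label{cyclic}
Let $Q\subset G$ be a subgroup of order invertible in $\Lambda$ and $\Lambda'$.
If $\delta$ vanishes on the cyclic subgroups of $Q$, then $\delta(Q)=0$.
\end{Lem}
\begin{proof}
Let $\chi:Q\to\mathbb{C}$ be the difference of the Brauer characters of $M$ and $M'$,
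so that $|H|\,\delta(H)=\sum_{h\in H}\chi(h)$ for each subgroup $H\subset Q$.
By induction on the order, the sum of $\chi$ over the generators of any cyclic subgroup is zero.
These sets of generators partition $Q$.
\end{proof}

\section{The two conditions}
We recall Definitions 2.2 and 2.5 of \cite{K}.

\subsection{Wild ramification}
Suppose that $X$ is normal and connected and that $\F$, $\F'$ are smooth.
Choose a connected $G$-torsor $W\to X$ trivializing both, with $G$ finite.
The complexes define virtual representations $M$, $M'$ of $G$, and hence a function $\delta$.
Let $\ov X$ be a normal compactification of $X$ over $S$, and $\ov W$ its normalization in $W$.
Call $\sigma\in G$ {\it wild on} $\ov W$ if $\sigma=1$,
or if, for some prime $p$, it has $p$-power order and fixes a point of $\ov W$
of residue characteristic $p$.
Powers of a wild element are wild.

\begin{Def}\label{svwr}
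In this situation, $\F$ and $\F'$ have the {\it same virtual wild ramification} over $S$
if $\ov X$ can be chosen so that $\delta(\langle\sigma\rangle)=0$ for all $\sigma$ wild on $\ov W$.
For general $X$, $\F$, $\F'$, one requires this on each stratum of some finite stratification
by normal connected subschemes on which both complexes are smooth.
\end{Def}

In \cite{K} the condition is phrased with the pro-$p$ elements of
$\pi_1(\ov X_{(x)}\times_{\ov X}X)$,
where $\ov X_{(x)}$ is the strict localization at a geometric point of characteristic $p$.
This is the same condition.
Indeed, the image of that group in $G$ is the stabilizer of a geometric point of $\ov W$ over $x$,
all these stabilizers are conjugate,
and each element of $p$-power order in the image lifts to a pro-$p$ element.

\subsection{Conductors}
A {\it test curve} in $X$ is an $S$-morphism $g:C\to X$ from a connected regular $S$-curve,
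together with a geometric point $v$ over a closed point
of the regular compactification $j:C\to\ov C$.
Let $\eta$ be a geometric generic point of the trait $\ov C_{(v)}$.
The Artin conductor of $\F$ along the test curve is
$$
a_v(\F)=\rk(g^*\F)_\eta-\rk(j_!g^*\F)_v+\Sw(g^*\F)_\eta .
$$
Given a $G$-torsor over $X$, the {\it inertia group} of the test curve is the image in $G$
of the absolute Galois group of the function field of $\ov C_{(v)}$.
It is defined up to conjugacy.

\begin{Def}\label{sc}
The complexes $\F$ and $\F'$ have {\it universally the same conductors} over $S$
if $a_v(\F)=a_v(\F')$ for all test curves in $X$.
\end{Def}

\section{The main theorem}
\subsection{Statement and the easy implication}
\begin{Thm}[{\cite[Theorem 3.2]{K}}]\label{main}
Let $X$ be open in a proper $S$-scheme $P$ of dimension at most two.
Assume the following.
\begin{enumerate}
\item[$(*)$]
No closed point of positive residue characteristic has codimension one
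in a two-dimensional irreducible component of $P$.
\end{enumerate}
Then these two properties of the pair $\F$, $\F'$ are equivalent:
\begin{enumerate}[{\rm (i)}]
\item having the same virtual wild ramification over $S$;
\item having universally the same conductors over $S$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of {\rm (i)$\Rightarrow$(ii)}]
As $1$ is wild, the ranks of $\F$ and $\F'$ agree at every point.
It remains to compare the Swan conductors along a test curve.
Its generic point maps to one stratum,
for which we take $G$, $\ov X$, $\ov W$ as in Definition \ref{svwr}.
By properness the trait $\ov C_{(v)}$ maps to $\ov X$,
so the inertia group $I$ of the test curve fixes a point of $\ov W$ over the image of $v$.
Hence every element of $I_1$ is wild.
Lemma \ref{cyclic} gives $\delta(I_i)=0$ for $i\geq1$, and (\ref{swan}) vanishes.
\end{proof}

\subsection{Existence of a totally ramified curve}
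The converse rests on the following proposition.

\begin{Prop}\label{curve}
Let $Y$ be a regular connected proper $S$-scheme of dimension at most two.
Let a cyclic group $H=\langle\sigma\rangle$ of order $p^e>1$ act admissibly on $Y$ over $S$,
and freely on a stable dense open subscheme $W$.
Suppose that $\sigma$ fixes a closed point $y$ of residue characteristic $p$
with $\dim\mathcal{O}_{Y,y}=\dim Y$.
Then some test curve in $W/H$ has inertia group $H$ for the torsor $W\to W/H$.
\end{Prop}

We prepare two lemmas.

\begin{Lem}\label{line}
In the situation of Proposition \ref{curve}, let $\dim Y=2$ and $k=k(y)$.
After three blow-ups at fixed points over $y$,
there is a curve $E\simeq\mathbb{P}^1_k$ over $y$ all of whose points are fixed by $\sigma$.
\end{Lem}
\begin{proof}
At a fixed point with residue field $k$, the action of $\sigma$ on the tangent plane
is $k$-linear of $p$-power order, hence unipotent.
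Blow up $y$.
An eigenvector gives a fixed $k$-point $y_1$ on the exceptional curve $E_1$.
Blow up $y_1$.
The new exceptional curve and the strict transform of $E_1$ are $\sigma$-stable
and cross transversally at a single $k$-point $y_2$.
On the tangent plane at $y_2$, the action is thus diagonal as well as unipotent,
so it is trivial.
Take for $E$ the exceptional curve of the blow-up of $y_2$.
\end{proof}

\begin{Lem}\label{parameter}
Let $Z$ be a normal connected proper $S$-scheme of dimension two,
with an admissible action of an $S$-automorphism $\tau$ of prime order $p$.
Let $D\subset Z$ be an irreducible closed subset of dimension one consisting of fixed points.
For all but finitely many closed points $z\in D$,
there is a $\tau$-invariant $h\in\mathcal{O}_{Z,z}$, not vanishing identically on $D$,
such that $\mathcal{O}_{Z,z}/(h)$ is a discrete valuation ring.
\end{Lem}
\begin{proof}
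Take a stable affine open $\Spec B$ meeting $D$, and put $A=B^\tau$.
Let $\q\subset B$ be the prime of $D$, and put $\p=\q\cap A$.
A fixed prime of $B$ is the only one over its contraction to $A$.
So $A_\p\subset B_\q$ is a finite extension of discrete valuation rings, of degree $p$.
Either its ramification index or its residue degree equals $p$.
By Nakayama's lemma $B_\q=A_\p[\theta]$,
where $\theta$ is a uniformizer in the first case
and lifts a generator of the residue extension in the second.

This equality and the regularity of $B_\q$ spread to an open neighborhood of $\q$.
So for all but finitely many maximal ideals $\n\supset\q$,
the ring $B_\n$ is regular of dimension two
and equals $A_\m[\theta]$, where $\m=\n\cap A$.
Then $B_\n/\m B_\n$ is a quotient of $(A/\m)[T]$, and its maximal ideal is principal.
Since $\n/\n^2$ has dimension two, some $h\in\m$ lies outside $\n^2$.
If $h\in\q$, replace it by $h+u^2$ with $u\in\m\setminus\p$.
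\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Note that $y\notin W$, so $\dim Y\geq1$.
If $\dim\mathcal{O}_{Y,y}=1$, take $C=W/H$ and $\ov C=Y/H$, with $v$ over the image of $y$.

Otherwise, perform the blow-ups of Lemma \ref{line}, which leave $W$ unchanged.
Put $Z=Y/\langle\sigma^p\rangle$ and $V=W/\langle\sigma^p\rangle$.
On $Z$, the element $\sigma$ induces an automorphism $\tau$ of order $p$,
which fixes every point of the image $D$ of $E$.
The curve $D$ is an irreducible component of $Z\setminus V$
and, like $E$, has infinitely many closed points.
We can therefore choose $z$ and $h$ as in Lemma \ref{parameter}
with $z$ on no other component of $Z\setminus V$.
Put $R=\mathcal{O}_{Z,z}/(h)$.
The generic point $c'$ of $\Spec R$ specializes to $z$ and is not on $D$, so it lies in $V$.

Let $c\in W/H$ be the image of $c'$.
Since $\tau(c')=c'$ and $V\to W/H$ is a torsor,
$k(c')/k(c)$ is Galois with group $\langle\tau\rangle$.
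It is totally ramified at $R$, because $\tau$ preserves $R$ and acts trivially on its residue field.
Let $\ov C$ be the normalization of the closure of $c$ in $Y/H$.
It has dimension one, as $c$ is neither generic nor closed in $Y/H$.
Let $C\subset\ov C$ be the inverse image of $W/H$, and let $v$ lie over the center of $R$ on $\ov C$.
The inertia group of this test curve maps onto $\langle\tau\rangle=H/\langle\sigma^p\rangle$.
It thus contains a generator of $H$.
\end{proof}

\subsection{End of the proof}
We use Lipman's theorem in the following form (\cite{L}; see also \cite[Theorem 8.3.44]{Liu}).
{\it For a normal excellent noetherian scheme of dimension two,
the process of blowing up the reduced singular locus and normalizing
reaches a regular scheme in finitely many steps.}
Every automorphism lifts through this process.

\begin{proof}[Proof of {\rm (ii)$\Rightarrow$(i)}]
Stratify $X$, and replace $X$ by a stratum and $P$ by its reduced closure.
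This preserves (ii) and $(*)$.
So we may suppose that $X$ is regular, connected and dense in $P$,
and that a connected $G$-torsor $W\to X$ trivializes $\F$ and $\F'$.

Normalize $P$ in $W$ and, if $\dim P=2$, apply Lipman's theorem.
We obtain a regular $G$-equivariant compactification $Y$ of $W$.
The action is admissible, since $Y$ is projective over each affine open of $P$.
Then $\ov X=Y/G$ is a normal compactification of $X$, and its normalization in $W$ is $Y$.
We prove that $\delta(\langle\sigma\rangle)=0$ for every $\sigma$ wild on $Y$,
by induction on the order of $\sigma$.

Let $\sigma=1$. Take a closed point $w$ of $W$.
It is open in its closure in $Y$.
This closure therefore has dimension at most one,
because a noetherian local domain of dimension two has infinitely many primes of height one.
Put $C=\Spec k(w)$ if the dimension is one, and $C=\mathbb{A}^1_{k(w)}$ if it is zero.
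In both cases $C$ is a regular $S$-curve mapping to $W$, and $C\neq\ov C$.
At a point $v$ outside $C$ the Artin conductors are the ranks, so (ii) gives $\delta(1)=0$.

Let $\sigma$ have order $p^e>1$, and put $H=\langle\sigma\rangle$.
By specialization, $\sigma$ fixes a closed point $y$ of residue characteristic $p$.
As $Y\to P$ is proper and generically finite,
it preserves the codimension of closed points \cite[5.6.5]{EGA}.
Hence $\dim\mathcal{O}_{Y,y}=\dim Y$ by $(*)$.
Proposition \ref{curve} gives a test curve $C\to W/H\to X$ with inertia group $I=H$.
By induction, $\delta$ vanishes on all proper subgroups of $H$.
So (ii) and (\ref{swan}) yield
$$
0=a_v(\F)-a_v(\F')=-\,\delta(H)\cdot\#\{i\geq1\mid I_i=H\}.
$$
Since $H$ is a $p$-group and $v$ has characteristic $p$, we have $I_1=H$.
Therefore $\delta(H)=0$.
\end{proof}

\section{The condition on closed points}\label{closed}
This section concerns only the formulation of Theorem \ref{main}.

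Suppose that in each irreducible closed subset of $S$ all closed points have the same codimension.
The dimension formula \cite[5.6.5]{EGA} gives the same property for $P$, so $(*)$ holds.
This applies when $S$ is local, of dimension at most one,
or of finite type over a field or over $\mathbb{Z}$.
A hypothesis of this kind is explicit in \cite{KS}.
In \cite{K} it is needed in Lemma 3.5,
where a curve in a local scheme is extended to a one-dimensional scheme
finite over the compactification.
The following example, in the style of Nagata's rings with maximal ideals of different heights,
shows that $(*)$ cannot be dropped.

\begin{Ex}
Choose $\alpha,\beta\in\mathbb{Z}_2$ algebraically independent over $\mathbb{Q}$, and put
$$
R=\{f\in\mathbb{Q}[x,y]\mid f(\alpha,\beta)\in\mathbb{Z}_2\}.
$$
Then $R[1/2]=\mathbb{Q}[x,y]$ and $R/2R=\mathbb{F}_2$,
and $R_{(2)}$ is a discrete valuation ring with uniformizer $2$.
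A nonzero ideal has the form $2^nJ$, where $J$ contains some $u\notin2R$,
and $R/uR=\mathbb{Q}[x,y]/(u)$.
So $R$ is noetherian and regular of dimension two, with perfect residue fields.
Its local rings are excellent,
and its quotients by nonzero primes are of finite type over fields.
As $R$ is regular of characteristic zero, it is excellent \cite[6.12.4]{EGA}.

Take $S=P=\Spec R$, $X=\Spec R[1/2]$ and $\Lambda=\Lambda'=\mathbb{F}_3$.
Let $\F$ be the rank one sheaf given by the quadratic character of $\mathbb{Q}(\sqrt2)$,
and let $\F'$ be constant of rank one.
The only irreducible closed subsets of $S$ containing the point $(2)$ are that point and $S$.
So for each test curve all of $\ov C$ maps to $X$, and (ii) holds.
But $R_{(2)}$ is a local ring of every compactification of the open stratum,
and adjoining $\sqrt2$ is wildly ramified there.
This gives a wild element $\sigma$ with $\delta(\langle\sigma\rangle)=-1$, so (i) fails.
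\end{Ex}

\begin{Rem}
To cover such bases, impose dimension one on a test curve only at $v$.
That is, let $C$ be dense open in any normal connected proper $S$-scheme $\ov C$,
and let $v$ lie over a closed point of codimension one.
Then Theorem \ref{main} holds for every $S$-surface, without $(*)$, by the same proof.
Indeed, (i)$\Rightarrow$(ii) uses only the trait $\ov C_{(v)}$,
and $(*)$ served only to make $Y/H$ one-dimensional
in the case $\dim\mathcal{O}_{Y,y}=1$ of Proposition \ref{curve}.
\end{Rem}

\begin{thebibliography}{SGA1}
\bibitem[EGA]{EGA}
A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie},
Publ. Math. IH\'ES 24 (1965).
\bibitem[HT]{HT}
K.~H\"ubner and M.~Temkin, {\it Largeness of the wild locus}, arXiv:2610.11864.
\bibitem[K]{K}
H.~Kato, {\it Wild ramification and restrictions to curves}, arXiv:1611.07642.
Numbering and comments refer to the arXiv text.
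\bibitem[K2]{K2}
H.~Kato, {\it Wild ramification, the nearby cycle complexes,
and the characteristic cycles of $\ell$-adic sheaves}, arXiv:1911.04737.
\bibitem[KS]{KS}
M.~Kerz and A.~Schmidt, {\it On different notions of tameness in arithmetic geometry},
Math. Ann. 346 (2010), 641--668.
\bibitem[KSz]{KSz}
J.~Koll\'ar and E.~Szab\'o, {\it Fixed points of group actions and rational maps},
appendix to Z.~Reichstein and B.~Youssin, Canad. J. Math. 52 (2000), 1018--1056.
\bibitem[L]{L}
J.~Lipman, {\it Desingularization of two-dimensional schemes},
Ann. of Math. 107 (1978), 151--207.
\bibitem[Liu]{Liu}
Q.~Liu, {\it Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
\bibitem[Se]{Se}
J.-P.~Serre, {\it Linear representations of finite groups}, Graduate Texts in Math. 42, Springer, 1977.
\bibitem[SGA1]{SGA1}
A.~Grothendieck, {\it Rev\^etements \'etales et groupe fondamental},
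Lecture Notes in Math. 224, Springer, 1971.
\end{thebibliography}
\end{document}
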